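\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\uh{\upharpoonright}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\QI}{\Pi^1_1}
\newcommand{\DI}{\Delta^1_1}
\newcommand{\SI}{\Sigma^1_1}
\newcommand{\p}[1]{\mathsf{#1}}
\newcommand{\PP}[1]{\mathbb{P}_{\mathsf{#1}}}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title[Higher Kurtz randomness and Cicho\'n's diagram]{Higher Kurtz randomness and Cicho\'n's diagram in the hyperdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function is $\QI$-escaping if it lies in no compact $\QI$ subset of Baire space. We show that a hyperdegree contains a $\QI$-Kurtz random real if and only if either it contains a $\QI$-random real, or it contains a $\QI$-escaping function and bounds a $\DI$-Kurtz random real. Some cone of such hyperdegrees has a minimal hyperdegree as its base. We also determine Cicho\'n's diagram in the hyperdegrees, including the nodes for closed null sets: its ten properties occur in exactly 33 combinations.
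\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Turing degrees of Kurtz random reals are well understood. Every hyperimmune degree contains such a real, and a Kurtz random real of hyperimmune-free degree is weakly 2-random (see \cite{Nies}). In higher randomness, developed by Hjorth and Nies \cite{HN} and by Chong, Nies and Yu \cite{CNY}, the tests are $\DI$ or $\QI$ sets and the reducibility is hyperarithmetic. Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY} introduced Kurtz randomness in this setting. They found a cone of hyperdegrees containing $\QI$-Kurtz random reals, with the largest $\Sigma^1_2$ hyperdegree as its base. They also characterized lowness for $\DI$-Kurtz randomness by domination and semi-traceability, and separated it from traceability. Their work leads to two general problems. Which hyperdegrees contain higher Kurtz random reals? How are higher randomness, genericity, domination and traceability related?

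Theorem \ref{thm:dist} answers the first question. Hyperimmunity is replaced by the property of containing a function that lies in no compact $\QI$ set. Above $\KO$ this property alone is necessary and sufficient. We also characterize the bases for cones of $\DI$-Kurtz randoms, and we find a base for a cone of $\QI$-Kurtz randoms whose hyperdegree is minimal.

The second question asks for the higher version of Cicho\'n's diagram. The analogy between cardinal characteristics and properties of oracles goes back to Rupprecht \cite{Rup} and to Brendle, Brooke-Taylor, Ng and Nies \cite{BBNN}. Kihara \cite{Kih} adapted Miller forcing and lim-sup forcing to the hyperdegrees and obtained several separations. For instance, he found a real that is not $\DI$-dominated and bounds no $\DI$-generic real. Greenberg, Kuyper and Turetsky \cite{GKT} gave a general framework. Related work treats Turing reducibility over ideals \cite{BGPT} and the degrees of constructibility \cite{Swi}.

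We consider ten properties of hyperdegrees. Eight come from the usual diagram, and two from the ideal generated by the closed null sets \cite{BS}. Theorem \ref{thm:main} shows that a short list of elementary implications accounts for all relations among them, including relations that involve several properties at once. Each of the 33 permitted combinations is realized by a real that preserves $\CK$. Two special cases seem to be new already. There is a function that agrees infinitely often with every hyperarithmetic function but bounds no $\DI$-generic real; this is the hyperdegree form of Fremlin's half-Cohen problem, which Zapletal \cite{Zap} solved in set theory. There is also a function that is eventually different from every hyperarithmetic function but bounds no $\DI$-random real, and not even a $\DI$-Kurtz random real.

The main technical difficulty is to control all hyperarithmetic reductions, and so to preserve $\CK$, in lim-inf forcing. We do this by attaching $\QI$ sets of forbidden nodes to hyperarithmetic trees. The device is modelled on the bushy trees of Kumabe and Lewis \cite{KL} and Khan and Miller \cite{KM}. Other ingredients come from set theory: norms and rapid reading from creature forcing \cite{RS}, infinitely branching trees for ideals generated by closed sets from Sabok and Zapletal \cite{SZ}, and the use of dimension from Zapletal \cite{Zap} and Pol and Zakrzewski \cite{PZ}. Our preservation of outer measure adapts the known arguments for Laver and Miller forcing (see \cite{JS,BJ}).

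\section{Preliminaries}

\noindent
Our reference for higher recursion theory is Sacks \cite{Sacks}. We say that $x$ \emph{bounds} $y$ if $y\le_h x$. Lebesgue measure on $2^\omega$ is denoted by $\mu$. For each $n$, let $(V_{n,i})_{i\in\omega}$ list the clopen sets of measure at most $2^{-n}$, recursively in $n$ and $i$.

For a tree $T$ and $s\in T$, let $T_s$ be the set of nodes of $T$ comparable with $s$, and let $\suc_T(s)=\{a\mid sa\in T\}$. Trees have no leaves unless they are said to be finite. Finite objects are identified with numbers. We use the following classical results of Kleene, Kreisel, Spector, Gandy, Sacks and Tanaka.

\begin{theorem}[see \cite{Sacks,Nies}]\label{thm:basic}
Let $z$ be a real.
\begin{enumerate}
\item If $P(x,y)$ is $\QI(z)$, then so is $\exists y\le_h x\oplus z\,P(x,y)$. Every $\QI(z)$ relation on $\omega$ is uniformized by a partial $\QI(z)$ function.
\item The order types in a $\SI(z)$ set of wellorderings of $\omega$ are bounded below $\omega_1^z$. If each member of a $\SI(z)$ set has an initial segment in a $\QI(z)$ set $B$ of strings, then the same holds for some $\DI(z)$ subset of $B$.
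\item Suppose $\omega_1^{x\oplus z}=\omega_1^z$. Then each $f\le_h x\oplus z$ is the value at $x$ of a total $\DI(z)$ map, and each $\QI(z)$ set containing $x$ has a $\DI(z)$ subset containing $x$.
\item Each nonempty $\SI$ set has a member $x\le_h\KO$ with $\omega_1^x=\CK$. The set $\{\KO\}$ is $\QI$. We have $x\ge_h\KO$ if and only if $\omega_1^x>\CK$, and such reals form a null set.
\item The measure of the sections of a $\DI(z)$ set is a $\DI(z)$ function of the parameter. A $\DI(z)$ set of positive measure has a $\DI(z)$ member. A $\DI(z)$ null set is contained in $\limsup_n V_{n,f(n)}$ for some $f\le_h z$.
\end{enumerate}
\end{theorem}

\noindent
Part (1) has a consequence that we use constantly. Suppose each step of a recursion asks for a $\DI(z)$ object satisfying a $\QI(z)$ requirement, and such an object always exists. Then the whole recursion can be made $\DI(z)$. In particular, a $\DI(z)$ subset of a compact subset of $\omega^\omega$ is bounded by a $\DI(z)$ function. By (2), a closed $\DI$ set is given by a $\DI$ set of forbidden strings.

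Let $\Gamma$ be $\DI$ or $\QI$. A real is \emph{$\Gamma$-random} if it avoids all null sets in $\Gamma$, and \emph{$\Gamma$-Kurtz random} if it avoids all closed null sets in $\Gamma$. It is \emph{$\DI$-generic} if it lies in every dense open set with a $\DI$ code. A real $x$ is \emph{dominated} if each $f\le_h x$ is bounded by a $\DI$ function. It is \emph{semi-traceable} if each $f\le_h x$ agrees infinitely often with some $\DI$ function. It is \emph{traceable} if for each $f\le_h x$ there is a $\DI$ sequence of sets $S_n\ni f(n)$ with $|S_n|\le n+1$.

\begin{theorem}[\cite{HN,CNY}]\label{thm:rand}
The $\QI$-random reals form a nonempty $\SI$ set. A real $x$ is $\QI$-random if and only if it is $\DI$-random and $\omega_1^x=\CK$.
\end{theorem}

\begin{theorem}[{\cite[Propositions 3.3, 4.2 and 4.6]{KNSY}}]\label{thm:knsy}
\begin{enumerate}
\item If $\omega_1^x=\CK$, then $x$ is $\QI$-Kurtz random if and only if it is $\DI$-Kurtz random.
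\item The $\QI$-random reals are exactly the dominated $\DI$-Kurtz random reals.
\item Traceable reals are dominated and semi-traceable.
\end{enumerate}
\end{theorem}

\section{The hyperdegrees of higher Kurtz random reals}

\begin{definition}
A function $f\in\omega^\omega$ is \emph{$\QI$-escaping} if it belongs to no compact $\QI$ subset of $\omega^\omega$.
\end{definition}

\begin{lemma}\label{lem:esc}
If $\omega_1^x=\CK$, then the hyperdegree of $x$ contains a $\QI$-escaping function if and only if $x$ is not dominated.
\end{lemma}

\begin{proof}
A function with a $\DI$ bound lies in a compact $\DI$ set. Conversely, if $f\equiv_h x$ lies in a compact $\QI$ set, then it lies in a $\DI$ subset of that set, and so has a $\DI$ bound. Thus if $f_0\le_h x$ has no $\DI$ bound, then $f_0\oplus x$ is $\QI$-escaping.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $d$ be $\QI$-random. There is a $d$-recursive map $\theta:\omega^\omega\to2^\omega$ such that $f\le_T\theta(f)$ for all $f$, and $\theta^{-1}(A)$ is compact for every closed null $\QI$ set $A$.
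\end{lemma}

\begin{proof}
There are only finitely many $j$ with $d(j)=d(j+1)=\dots=d(2j)=1$. After changing finitely many bits to $0$, we may assume there are none. Let
$$\rho_n=(d\uh n)\,0\,1^{n+2}\quad\text{and}\quad\theta(f)=\rho_{f(0)}\rho_{f(1)}\cdots.$$
In a real beginning with $\rho_n$, the least $j$ such that the bits $j,\dots,2j$ are all $1$ is $n+1$. So $\theta(f)$ computes $f$.

The set $\theta^{-1}(A)$ is closed. If it is not compact, then its tree has a node $s$ with infinitely many successors. Since $A$ is closed, it then contains $\rho_{s(0)}\cdots\rho_{s(|s|-1)}d$. But this real is $\QI$-random.
\end{proof}

\begin{lemma}\label{lem:cone}
If $x$ is not dominated and bounds a $\DI$-Kurtz random real, then the hyperdegree of $x$ contains a $\DI$-Kurtz random real.
\end{lemma}

\begin{proof}
Let $d\le_h x$ be $\DI$-Kurtz random.

\medskip\noindent
Case (1): $d$ is $\DI$-random. Either $d$ is $\QI$-random or $d\ge_h\KO$. In the latter case $x$ bounds a $\QI$-random real by Theorems \ref{thm:basic}(4) and \ref{thm:rand}. So we may assume that $d$ is $\QI$-random, hence dominated. Let $f\equiv_h x$ have no $\DI$ bound. Then $\theta(f)\equiv_h x$. If $A$ is a closed null $\DI$ set, then $\theta^{-1}(A)$ is compact and $\DI(d)$. It therefore has a $\DI(d)$ bound, and so a $\DI$ bound. Hence $\theta(f)\notin A$.

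\medskip\noindent
Case (2): $d$ is not $\DI$-random. There is a $\DI$ set $W$ of nonempty strings, with $\sum_{\sigma\in W}2^{-|\sigma|}<\infty$, containing infinitely many initial segments of $d$. Obtain $y$ from $d$ by inserting the next bit of $x$ after each of these initial segments. Let $\psi:2^\omega\to2^\omega$ copy its input, except that it skips one input bit whenever the output so far has just become a member of $W$. Then $\psi(y)=d$, and the skipped bits form $x$. So $y\equiv_h x$.

Let $F$ be a closed null $\DI$ set. By compactness, $\psi(F)$ is closed and $\DI$. Almost every $u$ has only finitely many initial segments in $W$. If such a $u$ is in $\psi(F)$, then $u=\tau u'$ and $\tau'u'\in F$ for some strings $\tau,\tau'$ and some real $u'$. Thus $\psi(F)$ is null. So $d\notin\psi(F)$, and $y\notin F$.
\end{proof}

\noindent
Above $\KO$ we need to remove a parameter from the definition of a compact set.

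\begin{lemma}\label{lem:param}
For each $f\ge_h\KO$ there is a function $w\le_h f$ with the following property. If $f\oplus w$ lies in a compact $\QI(\KO)$ set, then $f$ lies in a compact $\QI$ set all of whose members bound $\KO$.
\end{lemma}

\begin{proof}
Fix a wellordering $W\le_h\KO$ of $\omega$ of type $\CK$. Choose $e$ so that the $e$-th $f$-recursive relation $R_e^f$ is a wellordering of $\omega$ of this type. Let $C$ be the set of all $g\oplus w$ such that $w$ codes an isomorphism from $R_e^g$ to $W$, its inverse, and the running times of the computations of $R_e^g$. Then $C$ is closed and $\DI(\KO)$. If $g\oplus w\in C$, then $\omega_1^g>\CK$, so $g\ge_h\KO$. Moreover $w$ is determined by $g$, so $w\le_h g$.

Take $w$ with $f\oplus w\in C$. Suppose $f\oplus w\in K$, where $K$ is compact and $\QI(\KO)$. The projection $K'=\{g\mid\exists w'\,(g\oplus w'\in K\cap C)\}$ is compact, contains $f$, and consists of functions that bound $\KO$. We have $g\in K'$ if and only if there are $o,w'\le_h g$ such that $o=\KO$ and $g\oplus w'$ satisfies the $\QI$ definition of $K\cap C$ with parameter $o$. So $K'$ is $\QI$.
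\end{proof}

\begin{theorem}\label{thm:dist}
A hyperdegree contains a $\QI$-Kurtz random real if and only if
\begin{enumerate}
\item it contains a $\QI$-random real, or
\item it contains a $\QI$-escaping function and bounds a $\DI$-Kurtz random real.
\end{enumerate}
A hyperdegree above that of $\KO$ contains a $\QI$-Kurtz random real if and only if it contains a $\QI$-escaping function.
\end{theorem}

\begin{proof}
Let $x$ be in the hyperdegree. If $\omega_1^x=\CK$, the equivalence follows from Theorem \ref{thm:knsy}(1),(2) and Lemmas \ref{lem:esc} and \ref{lem:cone}.

Suppose $x\ge_h\KO$. Then (1) fails, and $x$ bounds a $\QI$-random real $d\le_h\KO$. So it suffices to prove the last assertion.

Let $f\equiv_h x$ be $\QI$-escaping, and take $w$ from Lemma \ref{lem:param}. Then $\theta(f\oplus w)\equiv_h x$. If this real were in a closed null $\QI$ set $A$, then $f\oplus w$ would be in the compact $\QI(\KO)$ set $\theta^{-1}(A)$, and $f$ would not be $\QI$-escaping.

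Conversely, let $y\equiv_h x$ be $\QI$-Kurtz random, and take $w$ from Lemma \ref{lem:param} for $y$. If $y\oplus w$ were not $\QI$-escaping, then $y$ would lie in a closed $\QI$ set of reals that bound $\KO$. Such a set is null.
\end{proof}

\section{Domination, traceability and highness}

\noindent
We now list the properties to be compared. All of them are closed upward under $\le_h$.

\begin{definition}
A real $x$ has the property
\begin{itemize}
\item[$\p H$] if some $f\le_h x$ eventually dominates every $\DI$ function;
\item[$\p U$] if $x$ is not dominated;
\item[$\p C$] if $x$ bounds a $\DI$-generic real;
\item[$\p I$] if some $f\le_h x$ agrees infinitely often with every $\DI$ function;
\item[$\p R$] if $x$ bounds a $\DI$-random real;
\item[$\p K$] if $x$ bounds a $\DI$-Kurtz random real;
\item[$\p E$] if $x$ is not semi-traceable;
\item[$\p N$] if $\limsup_nV_{n,f(n)}$ contains all $\DI$ reals, for some $f\le_h x$;
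\item[$\p Z$] if $\liminf_nV_{n,f(n)}$ contains all $\DI$ reals, for some $f\le_h x$;
\item[$\p T$] if $x$ is not traceable.
\end{itemize}
\end{definition}

\noindent
Thus $\p N$ says that the $\DI$ reals are covered by a $\DI(x)$ null set, and $\p Z$ says that they are covered by a $\DI(x)$ sequence of closed null sets. If $z$ lacks $\p N$, then every $\DI(z)$ set of positive measure has a $\DI$ member, since its closure under finite changes is conull.

Write $\mathcal M$ and $\mathcal N$ for the meager and null ideals, and $\mathcal E$ for the ideal generated by the closed null sets. In the order listed, the properties correspond to $\mathfrak b$, $\mathfrak d$, two forms of $\mathrm{cov}(\mathcal M)$, $\mathrm{cov}(\mathcal N)$, $\mathrm{cov}(\mathcal E)$, $\mathrm{non}(\mathcal M)$, $\mathrm{non}(\mathcal N)$, $\mathrm{non}(\mathcal E)$ and $\mathrm{cof}(\mathcal N)$. The remaining nodes give nothing further: the additivities correspond to $\p H$, and the other cofinalities to $\p U\vee\p E$ (see \cite{KNSY,Kih,GKT}). The implications below are known or elementary.

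\begin{proposition}\label{prop:imp}
The following hold for every real:
$$\p H\Rightarrow\p C\wedge\p R\wedge\p Z,\qquad\p C\Rightarrow\p I,\qquad\p I\Rightarrow\p U\wedge\p K\wedge\p N,\qquad\p R\Rightarrow\p K\wedge\p E,$$
$$\p Z\Rightarrow\p E\wedge\p N,\qquad\p K\Rightarrow\p U\vee\p R,\qquad\p U\vee\p E\vee\p N\Rightarrow\p T.$$
\end{proposition}

\begin{proof}
Each $\DI$ real is recursive in all sufficiently fast growing functions \cite{Sol}. So a witness $f$ to $\p H$ computes every $\DI$ real. Then $f''$ computes a $\DI$-generic real, a $\DI$-random real, and a list $(v_i)$ that includes all $\DI$ reals. The sets $\bigcup_{i\le n}[v_i\uh2n]$ witness $\p Z$.

The lengths of the runs of zeros in a $\DI$-generic real witness $\p I$. Let $f$ witness $\p I$. Clearly $f$ has no $\DI$ bound, and it witnesses $\p N$. The open set $\bigcup_{n\ge2}V_{n,f(n)}$ contains all closed null $\DI$ sets and has measure at most $1/2$. A $\DI(f)$ real outside it witnesses $\p K$.

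If $y$ is $\DI$-random, then it is $\DI$-Kurtz random, and $n\mapsto y\uh n$ witnesses $\p E$. A witness $f$ to $\p Z$ witnesses $\p N$. It also witnesses $\p E$: for each $\DI$ function $g$ some $\DI$ real avoids $\bigcup_{n\ge2}V_{n,g(n)}$, so $g$ cannot agree with $f$ infinitely often.

If $(S_n)$ is a $\DI$ trace for $f$ with $|S_n|\le n+1$, then $\limsup_n\bigcup_{i\in S_n}V_{n,i}$ is a $\DI$ null set, and so omits a $\DI$ real. Hence $\p N\Rightarrow\p T$. The rest is Theorem \ref{thm:knsy}(2),(3).
\end{proof}

\begin{lemma}\label{lem:random}
A $\QI$-random real $r$ lacks $\p U$ and $\p N$.
\end{lemma}

\begin{proof}
We know that $r$ is dominated. Let $f=\Psi(r)$, where $\Psi$ is a total $\DI$ map. The set of pairs $(x,v)$ with $v\in\limsup_nV_{n,\Psi(x)(n)}$ is $\DI$ and null. By Fubini's theorem, its section at some $\DI$ real $v$ is null. This section omits $r$.
\end{proof}

\noindent
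We fix some fast growing recursive parameters. Given finite sets $\Sigma_0,\dots,\Sigma_{n-1}$, let $w_n=\prod_{j<n}|\Sigma_j|$. Let $m_n\ge1$ be least with $2^{m_n-n}\ge(n+1)w_n^3$. Put
$$M_n=2^{2^{m_n}},\qquad L_n=M_0M_1\cdots M_n.$$
Let $b_n$ be least with $2^{b_n-n-1}\ge L_n^{n+1}$. Let $\Sigma_n$ be the family of all sets of exactly $2^{b_n-n-1}$ binary strings of length $b_n$. Note that $w_n\ge n+1$ and $L_n\ge4^{n+1}$.

We use two \emph{norms} on sets $A\subseteq\Sigma_n$. One is the cardinality $|A|$. The other is $\cov(A)$, the least size of a set of strings of length $b_n$ that is contained in no member of $A$. Both norms are monotone and subadditive, vanish exactly on the empty set, and are at least $L_n^{n+1}$ on $\Sigma_n$.

\begin{definition}
Let $z\le_h y$. We say that $y$ is \emph{dominated over} $z$ if each $f\le_h y$ has a $\DI(z)$ bound. We say that $y$ is \emph{narrow over} $z$ if for each $f\le_h y$ in $\prod_nM_n$ there is a $\DI(z)$ sequence of sets $S_n\ni f(n)$ with $|S_n|\le w_n$.
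\end{definition}

\begin{lemma}\label{lem:narrow}
Suppose $y$ is reached from $z$ in at most three steps, each narrow over the preceding one.
\begin{enumerate}
\item If $z$ is $\DI$, then $y$ lacks $\p K$, and each $\DI(y)$ sequence of reals lies in one null $G_\delta$ set with a $\DI$ code.
\item If $z$ lacks $\p N$, then for each $\DI(y)$ sequence of sets $S_n\subseteq2^{m_n}$ with $|S_n|\le n+1$ there is a $\DI$ real $v$ with $v\uh m_n\notin S_n$ for almost all $n$. In particular $y$ lacks $\p I$.
\item If $z$ lacks $\p E$, then $y$ lacks $\p R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $2^{m_n}$ is the set of strings of length $m_n$, which has $M_n$ subsets. Let $(S_n)$ be as in (2). At each step, trace the sequence of sets, discard the sets in the trace that are too big, and take the union of the others. We obtain a $\DI(z)$ sequence $S_n'\supseteq S_n$ with $|S_n'|\le(n+1)w_n^3$. The clopen set $[S_n']$ has measure at most $2^{-n}$.

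For (1), given reals $(y_i)$, take $S_n=\{y_i\uh m_n\mid i\le n\}$. Then $y_0\in\bigcap_n[S_n']$, and every $y_i$ is in $\limsup_n[S_n']$. For (2), choose a $\DI$ real $v$ outside $\limsup_n[S_n']$. If $S_n$ contains the string of length $m_n$ coded by $f(n)$ whenever there is one, then $n\mapsto v\uh m_n$ is eventually different from $f$. For (3), take $S_n=\{y_0\uh m_n\}$. Some $\DI$ function $g$ has $V_{n,g(n)}=[S_n']$ infinitely often, so $y_0$ is not $\DI$-random.
\end{proof}

\noindent
Narrowness will usually come from the following form of rapid reading.

\begin{lemma}\label{lem:rapid}
Fix either norm. Let $T$ be a $\DI(z)$ tree with $[T]\subseteq\prod_n\Sigma_n$, and let $\Phi:[T]\to\prod_nM_n$ be continuous and $\DI(z)$. There is a $\DI(z)$ tree $T'\subseteq T$ such that
$$\|\suc_{T'}(s)\|\ge\|\suc_T(s)\|/L_{|s|}\quad\text{for all }s\in T',$$
and for $x\in[T']$ the value $\Phi(x)(n)$ depends only on $x\uh n$. So it has at most $w_n$ possible values.
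\end{lemma}

\begin{proof}
For each $\ell$ we color the nodes $s\in T$ of length at most $\ell$ by $c_\ell(s)\in\prod_{j\le|s|}M_j$. If $|s|=\ell$, use the first $\ell+1$ values of $\Phi$ at the leftmost path through $s$. Going down, use subadditivity to choose $c_\ell(s)$ so that
$$\|\{a\in\suc_T(s)\mid c_\ell(s)\prec c_\ell(sa)\}\|\ge\|\suc_T(s)\|/L_{|s|}.$$
Let $c$ be the pointwise limit of a subsequence of $(c_\ell)$, chosen arithmetically in the data. Let $T'$ consist of the nodes along which the colors $c$ extend one another. The norm inequality is inherited.

Given $x\in[T']$ and $n$, take $k\ge n$ such that $x\uh k$ determines $\Phi(x)\uh(n+1)$. Take $\ell\ge k$ with $c_\ell(x\uh k)=c(x\uh k)$. Following increasing $c_\ell$-colors from $x\uh k$ up to level $\ell$, we see that $c(x\uh k)$ extends $\Phi(x)\uh(n+1)$. Hence $\Phi(x)\uh(n+1)=c(x\uh n)$.
\end{proof}

\section{Lim-inf forcing}

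\noindent
All our forcing notions depend on a real $z$ and have countably many conditions. A condition $p$ carries a $\DI(z)$ tree and a nonempty closed $\SI(z)$ set $[p]$ of paths through that tree. Both shrink under extension, and stems can be made arbitrarily long. A filter meeting enough dense sets therefore determines a \emph{generic} $x\in\omega^\omega$, which lies in $[p]$ for every $p$ in the filter. We first isolate what is needed from Sacks' analysis of perfect forcing \cite[IV.4--5]{Sacks}.

\begin{definition}
Such a forcing \emph{has fusion} if the following holds. Let $A_{n,k}$ be uniformly $\QI(z)$ sets. Suppose that for each $n$ the conditions $q$ with $[q]\subseteq A_{n,k}$ for some $k$ are dense below $p$. Then there are $q\le p$ and a continuous $\DI(z)$ map $\Phi$, defined on all paths through the tree of $q$, such that $x\in A_{n,\Phi(x)(n)}$ for all $x\in[q]$ and all $n$.
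\end{definition}

\begin{lemma}\label{lem:pres}
If the forcing has fusion and $x$ is generic, then $\omega_1^{x\oplus z}=\omega_1^z$. For each total $\DI(z)$ map $\Psi$ into $\omega^\omega$, there are densely many $q$ such that $\Psi$ agrees on $[q]$ with a map $\Phi$ as above.
\end{lemma}

\begin{proof}
We first show, by induction on effective Borel codes, that for each $\DI(z)$ set $A$ there are densely many $q$ with $[q]\subseteq A$ or $[q]\cap A=\emptyset$. Cylinders and complements are immediate. Let $A=\bigcap_nA_n$. If no extension of $p$ is disjoint from any $A_n$, then for each $n$ the conditions inside $A_n$ are dense below $p$. Fusion gives an extension inside $A$.

Fix $e$. For $\alpha<\omega_1^z$, let $A_n^\alpha$ be the $\DI(z)$ set of those $x$ for which $R_e^{x\oplus z}$ is a linear ordering of $\omega$ whose segment below $n$ is a wellordering of type less than $\alpha$. The sets $A_n=\bigcup_{\alpha<\omega_1^z}A_n^\alpha$ are uniformly $\QI(z)$. Let $p$ be given. Suppose some $q\le p$ has no extension inside $A_n$, for some $n$. Then a generic below $q$ avoids each $A_n^\alpha$, and so avoids $A_n$. Otherwise fusion gives $q\le p$ with $[q]\subseteq\bigcap_nA_n$. By boundedness, all the orderings arising from $[q]$ have type less than $\omega_1^z$. In neither case does the generic ordering have type $\omega_1^z$. Hence $\omega_1^{x\oplus z}=\omega_1^z$.

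Finally, the conditions on which $\Psi(x)(n)$ is constant are dense. Otherwise, below some $p$ and for each $k$, the conditions inside $\{x\mid\Psi(x)(n)\ne k\}$ would be dense, and fusion would give $[q]=\emptyset$. Now apply fusion to $A_{n,k}=\{x\mid\Psi(x)(n)=k\}$.
\end{proof}

\noindent
Thus, to prove something about all $f\le_h x\oplus z$, we may start from a condition with a continuous name $\Phi$ for $f$, and look for an extension that secures the conclusion. If the trees are finitely branching with recursive bounds, compactness shows at once that $x\oplus z$ is dominated over $z$.

Fix one of the two norms. For the rest of this section, nodes are initial segments of members of $\prod_n\Sigma_n$, and $g,h$ are $\DI(z)$ functions into the nonnegative rationals. A tree, possibly finite, is \emph{$h$-bushy above $t$} if all its nodes are comparable with $t$, and each node $s\succeq t$ other than a leaf has $\|\suc(s)\|\ge L_{|s|}^{h(|s|)}$.

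A set $B\subseteq T$ is \emph{$g$-closed above $t$} if every $s\succeq t$ in $T\setminus B$ satisfies
$$\|\{a\mid sa\in B\}\|<L_{|s|}^{g(|s|)}.$$
The \emph{$g$-closure} of $B$ is the set of $s$ such that some finite subtree of $T$, $g$-bushy above $s$, has all its leaves in $B$. Among the nodes extending $t$, it is the least $g$-closed superset of $B$. It is $\QI(z)$ if $B$ is, and $\DI(z)$ if $B$ is.

\begin{definition}
A \emph{lim-inf condition} is a tuple $p=(t,T,B,g,h)$ such that
\begin{enumerate}
\item $T$ is a $\DI(z)$ tree, $h$-bushy above $t$;
\item $B\subseteq T$ is $\QI(z)$, upward closed in $T$ and $g$-closed above $t$, and $t\notin B$;
\item $h(n)\ge g(n)+1$ for $n\ge|t|$, and $h(n)-g(n)\to\infty$.
\end{enumerate}
Let $[p]$ be the set of paths through $T$ with no initial segment in $B$. A condition $(t',T',B',g',h')$ extends $p$ if $t'\succeq t$, $T'\subseteq T$, $B'\supseteq B\cap T'$, and $g'(n)\ge g(n)$ for $n\ge|t'|$. We call this forcing $\PP E$ when the norm is cardinality, and $\PP Z$ when it is $\cov$.
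\end{definition}

\noindent
The full tree, with $B=\emptyset$, $g=0$ and $h(n)=n+1$, gives a condition. Each node $s\succeq t$ of $T\setminus B$ has a successor in $T\setminus B$ and can serve as a new stem. So $[p]\ne\emptyset$.

\begin{lemma}\label{lem:inffusion}
$\PP E$ and $\PP Z$ have fusion.
\end{lemma}

\begin{proof}
Let $p=(t,T,B,g,h)$ and $A_{n,k}$ be given. Lengthen the stem so that $h\ge g+2$ from $|t|$ on. Put
$$h_n=g+\left(\tfrac12+2^{-n-1}\right)(h-g),\qquad h_\infty=\tfrac12(g+h).$$
Then $h_0=h$, and each difference $h_n-h_{n+1}$ tends to infinity.

\medskip\noindent
\emph{Claim.} Let $S\subseteq T$ be a $\DI(z)$ tree that is $h_n$-bushy above $s\succeq t$, where $h_n\ge h_{n+1}+1$ from $|s|$ on. There are a $\DI(z)$ tree $S^*\subseteq S$, $h_{n+1}$-bushy above $s$, and a continuous $\phi:[S^*]\to\omega$ such that $x\in A_{n,\phi(x)}$ for all $x\in[S^*]\cap[p]$.

\medskip
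Let $D$ be the set of $u\succeq s$ in $S$ such that either $u\in B$, or some $\DI(z)$ subtree of $S$, $h_{n+1}$-bushy above $u$, has all its paths in a single $A_{n,k}$. This set is $\QI(z)$. Let $D^*$ be its $h_{n+1}$-closure among the nodes of $S$ extending $s$.

If $s\in D^*$, take a finite tree witnessing this. Above each leaf $u$, attach the tree that witnesses $u\in D$, or attach $S_u$ if $u\in B$. This gives $S^*$ and $\phi$.

Suppose $s\notin D^*$. Let $B^*$ be the upward closure of $D^*$ in $S$. It is still $h_{n+1}$-closed above $s$, so $(s,S,B^*,h_{n+1},h_n)$ is a condition extending $p$. By density it has an extension $q=(u,S',B',g',h')$ with $[q]\subseteq A_{n,k}$ for some $k$. Every member of the $\SI(z)$ set $[S']\setminus A_{n,k}$ has an initial segment in $B'$. By Theorem \ref{thm:basic}(2), the same holds for some $\DI(z)$ set $B''\subseteq B'$.

Replace $B''$ by its $g'$-closure among the nodes of $S'$ extending $u$. It remains a $\DI(z)$ subset of $B'$, so $u\notin B''$. Delete from $S'$ all nodes that extend a member of $B''$. At a remaining node of length $j\ge|u|$, the remaining successors have norm at least
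$$L_j^{h'(j)}-L_j^{g'(j)}\ge L_j^{g'(j)}\ge L_j^{h_{n+1}(j)}.$$
All remaining paths are in $A_{n,k}$. Hence $u\in D$, so $u\in B'$. This contradiction proves the claim.

\medskip
Now let $T^0=T$. Given $T^n$, which is $h_n$-bushy above $t$, choose a level $\ell_n\ge|t|+n$ from which on $h_n\ge h_{n+1}+1$. Apply the claim above each node of $T^n$ of length $\ell_n$. We obtain an $h_{n+1}$-bushy tree $T^{n+1}\subseteq T^n$ that agrees with $T^n$ up to level $\ell_n$, and a continuous $\phi_n$ on $[T^{n+1}]$ with $x\in A_{n,\phi_n(x)}$ for $x\in[T^{n+1}]\cap[p]$. As $[p]$ is $\SI(z)$, these are $\QI(z)$ requirements. So the whole sequence can be made $\DI(z)$.

The tree $T^\infty=\bigcap_nT^n$ is $h_\infty$-bushy above $t$. Take $q=(t,T^\infty,B\cap T^\infty,g,h_\infty)$ and $\Phi(x)(n)=\phi_n(x)$.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $x$ be generic over $z$ for $\PP E$ or $\PP Z$. Then $x\oplus z$ is dominated and narrow over $z$, and it has $\p E$ or $\p Z$ respectively. In the case of $\PP E$, if $z$ lacks $\p N$ then so does $x\oplus z$.
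\end{lemma}

\begin{proof}
We may work with conditions $(t,T,B,g,h)$ in which $h\ge g+2$ from $|t|$ on. Then each $\DI(z)$ tree $T'\subseteq T$ that is $(h-1)$-bushy above $t$ gives an extension $(t,T',B\cap T',g,h-1)$. So Lemma \ref{lem:rapid} yields narrowness. Domination was noted above.

For $\PP E$ and a $\DI$ function $f$, delete the symbol $f(n)$ at each level $n\ge|t|$. For $\PP Z$ and a $\DI$ real $v$, keep at each such level only the symbols $a$ with $v\uh b_n\in a$. In both cases the relevant norm drops by at most $1$. So in the first case $x$ is eventually different from $f$. In the second case $v$ lies in almost all of the clopen sets $[x(n)]$, which have measure $2^{-n-1}$.

For the last assertion, let $\Phi$ be a continuous name on $[T]$. Let $\lambda$ be the probability measure on $[T]$ that gives equal weight to the successors of each node. By Fubini's theorem, the reals $v$ with
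$$\lambda\{x\mid v\in\limsup\nolimits_nV_{n,\Phi(x)(n)}\}=0$$
form a conull $\DI(z)$ set. Choose a $\DI$ member $v$. For some $n_0$, the closed set $C=\{x\mid\forall n\ge n_0\ v\notin V_{n,\Phi(x)(n)}\}$ has $\lambda(C)\ge1/2$.

Let $\gamma_n=\sum_{j\ge n}1/L_j$, so that $0<\gamma_n\le1/3$. Keep a node if each of its initial segments $s\succeq t$ has conditional measure $\lambda(C\mid s)\ge\gamma_{|s|}$. By averaging, a kept node of length $n\ge|t|$ retains a proportion of at least $\gamma_n-\gamma_{n+1}=1/L_n$ of its successors. The resulting tree is $(h-1)$-bushy above $t$, and all its paths are in $C$.
\end{proof}

\section{Lim-sup forcing}

\noindent
We need a few notions from dimension theory. Let $Q=[0,1]^\omega$. An \emph{$i$-cut} is a rational polynomial in finitely many coordinates that is negative on the face $\{p\in Q\mid p_i=0\}$ and positive on the face $\{p\in Q\mid p_i=1\}$. For $D\subseteq\omega$, a compact set $C\subseteq Q$ is \emph{$D$-essential} if every family $(u_i)_{i\in D}$, where $u_i$ is an $i$-cut, has a common zero in $C$.

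By compactness it suffices to test finite subfamilies. So this property is arithmetical in $D$ and a code for $C$. The Poincar\'e--Miranda theorem \cite{Kul} says that continuous functions $u_1,\dots,u_n$ on $[0,1]^n$ have a common zero if each $u_i$ has opposite signs on the $i$-th pair of faces. Hence $Q$ is $\omega$-essential.

The \emph{cluster set} of a map $\phi$ from a countable set $A$ into a compact metric space consists of the points each of whose neighborhoods contains $\phi(a)$ for infinitely many $a\in A$. For a finite sequence $a$ of rationals in $[0,1]$, let $\pi(a)=a0^\omega\in Q$. For a set $A$ of such sequences, let $\Lim A$ be the cluster set of $\pi$ on $A$.

\begin{definition}
We define six forcing notions by specifying the symbols available at level $n$, and the \emph{$k$-large} sets of symbols. In the first four, largeness does not depend on $n$ or $k$.
\begin{itemize}
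\item[$\PP U$:] The symbols are numbers. A set is large if it is infinite.
\item[$\PP K$:] The symbols are nonempty binary strings. Let $A^\infty$ be the set of reals each of whose initial segments has an extension in $A$. Then $A$ is large if $\mu(A^\infty)>0$.
\item[$\PP C$:] The symbols are nonempty binary strings. Only the set of all symbols is large.
\item[$\PP I$:] The symbols are nonempty finite sequences of rationals in $[0,1]$. A set $A$ is large if $\Lim A$ is $D$-essential for some infinite $D\le_h z$.
\item[$\PP T$:] The symbols are the numbers below $(n+2)2^n$. A set $A$ is $k$-large if $|A|\ge(n+2)2^k$.
\item[$\PP N$:] The symbols are the members of $\Sigma_n$. A set $A$ is $k$-large if $\cov(A)\ge L_n^{k+1}$.
\end{itemize}
A \emph{lim-sup condition} is a nonempty $\DI(z)$ tree $P$ in which, for every $k$, every node has an extension $s$ with $\suc_P(s)$ $k$-large. Conditions are ordered by inclusion.
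\end{definition}

\noindent
In each case the full tree is a condition, and being a condition is a $\QI(z)$ property of $\DI(z)$ trees.

A \emph{frame} is a $\DI(z)$ family of nodes $t_\eta$ and sets $A_\eta$, indexed by the finite sequences $\eta$ with $\eta(j)\in A_{\eta\uh j}$ for all $j<|\eta|$. We require that $A_\eta$ is $(2|\eta|+2)$-large at level $|t_\eta|$, and that $t_{\eta a}\succeq t_\eta a$. The initial segments of the $t_\eta$ form a condition. For each $n$, each of its paths extends exactly one $t_\eta$ with $|\eta|=n$.

\begin{lemma}\label{lem:supfusion}
The six lim-sup forcings have fusion. Moreover, the resulting condition can be given by a frame such that $\Phi(x)(n)$ depends only on the $\eta$ of length $n$ with $t_\eta\prec x$.
\end{lemma}

\begin{proof}
Let $P$ and $A_{n,k}$ be given. By recursion choose conditions $P^\eta$ and numbers $k_\eta$ with $[P^\eta]\subseteq A_{|\eta|,k_\eta}$, where $P^\emptyset\subseteq P$ and $P^{\eta a}\subseteq(P^\eta)_{t_\eta a}$. Also choose $t_\eta\in P^\eta$, extending the preceding node of the frame, so that $A_\eta=\suc_{P^\eta}(t_\eta)$ is $(2|\eta|+2)$-large. All requirements are $\QI(z)$, so we get a frame. Its paths through $t_\eta$ lie in $[P^\eta]$. Let $\Phi(x)(|\eta|)=k_\eta$ when $t_\eta\prec x$.
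\end{proof}

\begin{lemma}\label{lem:sup}
Let $\p X$ be one of $\p U,\p K,\p C,\p I,\p T,\p N$, and let $x$ be $\PP X$-generic over $z$. Then $x$ has $\p X$. In the first four cases $x$ has $\p U$. In the last two, $x\oplus z$ is dominated over $z$. For $\PP N$ it is also narrow over $z$.
\end{lemma}

\begin{proof}
Large sets are infinite in the first four cases, so $x$ has $\p U$. For $\PP C$, the concatenation of the symbols of $x$ is $\DI$-generic.

For $\PP K$, let $F$ be a closed null $\DI$ set. Take a node with concatenation $\rho$ and a large set $A$ of successors. Some $u\in A^\infty$ has $\rho u\notin F$, so some $a\in A$ has $[\rho a]\cap F=\emptyset$. Hence the concatenation of $x$ is $\DI$-Kurtz random.

For $\PP I$, let $g(n)=j$ if the $n$-th entry of the concatenation of $x$ lies in $(2^{-j-1},2^{-j}]$, and let $g(n)=0$ if that entry is $0$. Let $f$ be any function. Take a node whose concatenation has length $\ell$, with a set $A$ of successors such that $\Lim A$ is $D$-essential. Pick $i\in D$, and let $j=f(\ell+i)$. The $i$-cut $p_i-3\cdot2^{-j-2}$ vanishes somewhere on $\Lim A$. So some $a\in A$ has $a(i)\in(2^{-j-1},2^{-j})$, and this choice gives $g(\ell+i)=f(\ell+i)$. Thus $g$ witnesses $\p I$.

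For $\PP T$, a $0$-large set at level $n$ has more than $n+1$ elements, so $x$ escapes each $\DI$ trace. For $\PP N$, a $0$-large set covers all strings of length $b_n$, so each $\DI$ real lies in infinitely many $[x(n)]$. Domination follows from compactness. Finally, apply Lemma \ref{lem:rapid} to a condition of $\PP N$ given by a frame. Each surviving $t_\eta$ keeps a $(2|\eta|+1)$-large set of successors, so the subtree is a condition.
\end{proof}

\noindent
We turn to the properties that these forcings do not add. Let $\mathcal G$ be a family of $G_\delta$ subsets of $2^\omega$ or $\omega^\omega$ with $\DI$ codes. Call $z$ \emph{$\mathcal G$-covered} if every $\DI(z)$ sequence of points of the space lies in a single member of $\mathcal G$.

\begin{lemma}\label{lem:baire}
If $z$ is $\mathcal G$-covered and $x$ is generic over $z$ for a lim-sup forcing, then $x\oplus z$ is $\mathcal G$-covered.
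\end{lemma}

\begin{proof}
Let $(\Phi_i)$ be a continuous name on $[P]$ for a sequence of points. The values of the $\Phi_i$ at the leftmost paths of the trees $P_u$ form a $\DI(z)$ sequence. So they lie in some $G\in\mathcal G$. Write $G=\bigcap_nG_n$, with $G_n$ open and decreasing. Each $\Phi_i^{-1}(G_n)$ is dense and open in $[P]$. Build a frame in $P$ such that $\Phi_i$ maps $[P_{t_\eta}]$ into $G_{|\eta|}$ for all $i\le|\eta|$. On the resulting condition, every $\Phi_i$ takes its values in $G$.
\end{proof}

\begin{corollary}\label{cor:baire}
Suppose $y$ is reached from $z$ by finitely many lim-sup steps.
\begin{enumerate}
\item If $z$ is $\DI$, then $y$ lacks $\p E$.
\item If $z$ is narrow over $\emptyset$, then $y$ lacks $\p R$.
\item If $z$ lacks $\p N$, then $y$ lacks $\p Z$.
\item If $z$ lacks $\p U$, then $y$ lacks $\p H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g$ and $v$ range over the $\DI$ functions and reals. For (1), let $\mathcal G$ consist of the sets $\{f\mid\exists^\infty n\ f(n)=g(n)\}$; then $z$ is covered by diagonalization. For (2), use the null $G_\delta$ sets with $\DI$ codes, and Lemma \ref{lem:narrow}(1). For (3), use the sets $\{f\mid\exists^\infty n\ v\notin V_{n,f(n)}\}$. Here $z$ is covered because $\bigcup_i\liminf_nV_{n,f_i(n)}$ is a $\DI(z)$ null set for each $\DI(z)$ sequence $(f_i)$. For (4), use the sets $\{f\mid\exists^\infty n\ f(n)<g(n)\}$.
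\end{proof}

\begin{lemma}\label{lem:outer}
If $z$ lacks $\p N$ and $x$ is generic over $z$ for $\PP U$, $\PP K$ or $\PP T$, then $x\oplus z$ lacks $\p N$.
\end{lemma}

\begin{proof}
A $(2k+2)$-large set $A$ carries a sequence $(\nu_i)$ of finitely supported probability measures, uniformly arithmetical in $A$, such that
\begin{equation}\label{eq:large}
A'\subseteq A\text{ is $k$-large whenever }\limsup\nolimits_i\nu_i(A')\ge2^{-k-2}.
\end{equation}
For $\PP U$, take point masses at distinct elements. For $\PP T$, let each $\nu_i$ be uniform. For $\PP K$, choose for each $\tau$ of length $i$ that meets $A^\infty$ an extension in $A$, and give it weight $\mu(A^\infty\cap[\tau])/\mu(A^\infty)$. The union of the cylinders of length $i$ that have an extension in $A'$ then has measure at least $\nu_i(A')\mu(A^\infty)$. These unions decrease to $(A')^\infty$, so \eqref{eq:large} holds.

Now let $\Phi$ be a name on a frame as in Lemma \ref{lem:supfusion}. For $|\eta|=n\ge3$, let $V_\eta$ be the value of $V_{n,\Phi(x)(n)}$ on the paths through $t_\eta$. Put $V_\eta=\emptyset$ for $|\eta|<3$. Let $(\nu_{\eta,i})_i$ be the measures on $A_\eta$ given above.

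We define measures $\lambda_{\eta,n}\le\mu$ of total mass at most $2^{-n}$. For $n\le|\eta|$, let $\lambda_{\eta,n}$ be the restriction of $\mu$ to $V_{\eta\uh n}$. For $n>|\eta|$, use induction on $n-|\eta|$. Pass to a subsequence of $(\nu_{\eta,i})_i$ along which
$$\lambda_{\eta,n}=\lim_i\int\lambda_{\eta a,n}\,d\nu_{\eta,i}(a)$$
exists on every cylinder. Each stage is uniformly arithmetical in the preceding one. So after diagonalizing we have $\DI(z)$ subsequences, still satisfying \eqref{eq:large}, for which this equation holds for all $\eta$ and $n$. By the bounds on the masses, it also holds for $\lambda_\eta=\sum_n\lambda_{\eta,n}$.

Let $\phi_\eta(v)=\liminf_\ell2^\ell\lambda_\eta([v\uh\ell])$. This is a density for $\lambda_\eta$, and it is uniformly $\DI(z)$. We have $\phi_\eta\ge1$ on $V_\eta$, and $\int\phi_\emptyset\,d\mu\le1/4$. Fatou's lemma, applied on each cylinder, shows that for almost every $v$ and all $\eta$,
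\begin{equation}\label{eq:fatou}
\liminf_i\int\phi_{\eta a}(v)\,d\nu_{\eta,i}(a)\le\phi_\eta(v).
\end{equation}
As $z$ lacks $\p N$, some $\DI$ real $v$ satisfies \eqref{eq:fatou} for all $\eta$ and has $\phi_\emptyset(v)<1/2$.

Put $c_j=1-2^{-j-1}$. Keep $\eta$ if $\phi_{\eta\uh j}(v)<c_j$ for all $j\le|\eta|$. Suppose $\eta$ is kept and has length $j$. By \eqref{eq:fatou} and Markov's inequality, for infinitely many $i$ its kept successors have $\nu_{\eta,i}$-measure at least $1-c_j/c_{j+1}\ge2^{-j-2}$. So they form a $j$-large set. The kept nodes therefore generate a condition. On it, $v\notin V_{n,\Phi(x)(n)}$ for all $n\ge3$.
\end{proof}

\noindent
Dimension theory enters through the next lemma.

\begin{lemma}\label{lem:dim}
Let $A$ be a $\DI(z)$ set that is large for $\PP I$. Let $\phi:A\to2^\omega$ and the sequence $(y_j)$ of reals be $\DI(z)$. There is a large $\DI(z)$ set $A'\subseteq A$ such that the cluster set of $\phi$ on $A'$ contains at most one point of $\{y_j\mid j\in\omega\}$.
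\end{lemma}

\begin{proof}
Let $\Gamma\subseteq Q\times2^\omega$ be the cluster set of $(\pi,\phi)$ on $A$. Its first projection is $\Lim A$, which is $D$-essential for an infinite $D\le_h z$. Split $D$, recursively in $D$, into infinite sets $D_*,D_0,D_1,\dots$. Let $Z_j=\{p\mid(p,y_j)\in\Gamma\}$.

If some $Z_j$ is $D_j$-essential, let $\Gamma'=Z_j\times\{y_j\}$. Otherwise choose for each $j$ a family of $i$-cuts $u_i$, $i\in D_j$, with no common zero in $Z_j$. Let $\Gamma'$ be the set of $(p,y)\in\Gamma$ such that all these cuts vanish at $p$. Then the first projection of $\Gamma'$ is $D_*$-essential, and the second contains no $y_j$.

In either case, choose a sequence $(\gamma_k)$ in $\Gamma'$ every tail of which is dense in $\Gamma'$. Choose distinct $a_k\in A$ with $(\pi(a_k),\phi(a_k))$ within $2^{-k}$ of $\gamma_k$. On $A'=\{a_k\mid k\in\omega\}$, the cluster set of $(\pi,\phi)$ is $\Gamma'$. So $A'$ is as required. All choices can be made arithmetically in the data.
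\end{proof}

\begin{lemma}\label{lem:cluster}
Let $x$ be generic over $z$.
\begin{enumerate}
\item For $\PP U$, the real $x\oplus z$ is narrow over $z$.
\item For $\PP I$, suppose $z$ is dominated and satisfies the conclusion of Lemma \ref{lem:narrow}(2) in place of $y$. Then $x\oplus z$ lacks $\p C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a continuous name on $[P]$, with values in $\prod_nM_n$ for (1) and in $2^\omega$ for (2). For a set $F$ of sequences, write $F\uh\ell=\{y\uh\ell\mid y\in F\}$.

We first build a frame in $P$. Suppose $t_\eta$ has been chosen with a large set $A$ of successors in $P$. For $a\in A$, choose $u_a\succeq t_\eta a$ in $P$ that determines the first $a$ values of $\Phi$, where we regard $a$ as a number. Let $\phi(a)$ be the value of $\Phi$ at the leftmost path through $u_a$. Thin $A$ to a large set $A_\eta$, and let $F_\eta$ be the cluster set of $\phi$ on $A_\eta$. In (1) we make $F_\eta$ a singleton, by compactness. In (2) we use Lemma \ref{lem:dim} to ensure that $F_\eta$ contains at most one eventually zero real. Then choose $t_{\eta a}\succeq u_a$ with a large set of successors. By compactness, for each $\ell$, all but finitely many $a\in A_\eta$ satisfy
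\begin{equation}\label{eq:close}
\Phi(x)\uh\ell\in F_\eta\uh\ell\quad\text{for all }x\in[P_{t_{\eta a}}].
\end{equation}

Next we select indices $\eta_0=\emptyset,\eta_1,\dots$ and numbers $\ell_0<\ell_1<\cdots$. Given $\eta_0,\dots,\eta_k$, put $F^k=F_{\eta_0}\cup\dots\cup F_{\eta_k}$, and choose $\ell_k$ as specified below. Then choose a new index $\eta_{k+1}=\eta_ia$, with $i\le k$, that satisfies \eqref{eq:close} for $\ell=\ell_k$. Only finitely many $a$ are excluded for each $i$. So by bookkeeping we can select infinitely many successors of each $\eta_i$. In (2) we can moreover select infinitely many with $\pi(a)$ in any given rational open box that meets $\Lim A_{\eta_i}$. The selected successors of each $\eta_i$ then form a large set, and the nodes $t_{\eta_k}$ generate a condition $P'\subseteq P$.

Let $x\in[P']$ and $k$ be given. Let $\eta_i$ be the longest of $\eta_0,\dots,\eta_k$ with $t_{\eta_i}\prec x$. The next index along $x$ was selected after $\ell_k$ was chosen. Hence
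\begin{equation}\label{eq:trace}
\Phi(x)\uh\ell_k\in F^k\uh\ell_k.
\end{equation}

For (1), take $\ell_k=k+1$. Then \eqref{eq:trace} leaves at most $k+1\le w_k$ values for $\Phi(x)(k)$.

For (2), let $(\rho_k)$ list the binary strings. For $\sigma\in2^{m_k}$, put $q_{k,\sigma}=\rho_k\sigma0^\omega$. The set $S_k=\{\sigma\mid q_{k,\sigma}\in F^k\}$ has at most $k+1$ elements. Choose $\ell_k$ so large that $q_{k,\sigma}\uh\ell_k\notin F^k\uh\ell_k$ for all $\sigma\notin S_k$. By the hypotheses on $z$, there are a $\DI$ function $h$ with $h(k)\ge\ell_k$, a $\DI$ real $v$, and a number $k_0$, such that $v\uh m_k\notin S_k$ for $k\ge k_0$. The set
$$\bigcup_{k\ge k_0}[\,q_{k,v\uh m_k}\uh h(k)\,]$$
is dense and open, and has a $\DI$ code. By \eqref{eq:trace}, it contains no value of $\Phi$ on $[P']$.
\end{proof}

\begin{lemma}\label{lem:minimal}
A $\PP I$-generic $x$ over $\emptyset$ has minimal hyperdegree.
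\end{lemma}

\begin{proof}
By Lemma \ref{lem:sup}, $x$ is not $\DI$. Let $\Phi:[P]\to2^\omega$ be a continuous name. If $\Phi$ is constant on some $[P_u]$, then its value there is $\DI$. Suppose this never happens. Let $Y$ be the set of values of $\Phi$ at the leftmost paths of the trees $P_u$. Then on each $[P_u]$ the map $\Phi$ takes infinitely many values in $Y$ at such paths.

Build a frame as in the first part of the preceding proof, but apply Lemma \ref{lem:dim} to $Y$. Thus $F_\eta$ contains at most one point of $Y$. Before choosing the $t_{\eta a}$, replace each $\phi(a)$ by a value of $\Phi$ at a leftmost path of some $P_u$ with $u\succeq u_a$. Do this so that the new values are distinct and outside $F_\eta$. The first $a$ bits of $\phi(a)$ do not change, so the cluster set is still $F_\eta$. The new values therefore form a discrete set, and they have pairwise disjoint cylinder neighborhoods. Choose $t_{\eta a}$ so that $\Phi$ maps $[P_{t_{\eta a}}]$ into the neighborhood of $\phi(a)$.

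On the resulting condition $\Phi$ is injective. So $\{x\}$ is $\DI(\Phi(x))$, and $x\le_h\Phi(x)$.
\end{proof}

\section{Cicho\'n's diagram in the hyperdegrees}

\noindent
We can now show that Proposition \ref{prop:imp} is complete.

\begin{theorem}\label{thm:main}
An assignment of truth values to $\p H,\p U,\p C,\p I,\p R,\p K,\p E,\p N,\p Z,\p T$ is realized by a hyperdegree if and only if it satisfies the implications of Proposition \ref{prop:imp}. There are exactly 33 such assignments, and each is realized by a real $x$ with $\omega_1^x=\CK$.
\end{theorem}

\begin{proof}
If $\p H$ holds, then all ten properties hold. The functions that dominate all $\DI$ functions form a nonempty $\SI$ set, so one of them preserves $\CK$.

Suppose $\p H$ fails. The implications leave eight possibilities for $(\p E,\p R,\p N,\p Z)$, which are the rows of the table below. The columns list the possibilities for $(\p U,\p K,\p I,\p C)$; in the first column, $\p K$ holds exactly when $\p R$ does. The cells marked with a dash are excluded by $\p I\Rightarrow\p N$ or $\p R\Rightarrow\p K$. There remain 31 cells. The property $\p T$ must hold in all of them except the top left one, where both values are permitted. Together with the case of $\p H$, this gives 33 assignments.

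\medskip
\begin{center}
\begin{tabular}{l|ccccc}
 & $\neg\p U$ & $\p U,\neg\p K$ & $\p U,\p K,\neg\p I$ & $\p I,\neg\p C$ & $\p C,\neg\p H$\\ \hline
(a) $\neg\p E,\neg\p N$ & $\emptyset$ or $\p T$ & $\p U$ & $\p K$ & -- & --\\
(b) $\neg\p E,\p N$ & $\p N$ & $\p{UN}$ & $\p{KN}$ & $\p I$ & $\p C$\\
(c) $\p E,\neg\p R,\neg\p N$ & $\p E$ & $\p{EU}$ & $\p{EK}$ & -- & --\\
(d) $\p E,\neg\p R,\p N,\neg\p Z$ & $\p{EN}$ & $\p{EUN}$ & $\p{EKN}$ & $\p{EI}$ & $\p{EC}$\\
(e) $\neg\p R,\p Z$ & $\p Z$ & $\p{UZ}$ & $\p{KZ}$ & $\p{ZI}$ & $\p{ZC}$\\
(f) $\p R,\neg\p N$ & $\p R$ & -- & $\p{RK}$ & -- & --\\
(g) $\p R,\p N,\neg\p Z$ & $\p{RN}$ & -- & $\p{RKN}$ & $\p{RI}$ & $\p{RC}$\\
(h) $\p R,\p Z$ & $\p{RZ}$ & -- & $\p{RKZ}$ & $\p{RZI}$ & $\p{RZC}$
\end{tabular}
\end{center}
\medskip

Each entry describes a real, and is read from left to right. We start with $z=\emptyset$. An initial $\p R$ replaces $z$ by a $\QI$-random real. Any other letter $\p X$ replaces $z$ by $x\oplus z$, where $x$ is $\PP X$-generic over $z$. By Theorem \ref{thm:rand} and Lemmas \ref{lem:pres}, \ref{lem:inffusion} and \ref{lem:supfusion}, all these reals preserve $\CK$.

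The positive properties required in each cell follow from Lemmas \ref{lem:inf} and \ref{lem:sup} and Proposition \ref{prop:imp}. We check the negative ones, beginning with the rows. Recall that the steps $\p E,\p Z,\p N,\p U$ are narrow, by Lemmas \ref{lem:inf}, \ref{lem:sup} and \ref{lem:cluster}(1).

Rows (a) and (b) use only lim-sup steps, so they lack $\p E$ by Corollary \ref{cor:baire}(1). Rows (a), (c) and (f) lack $\p N$ by Lemmas \ref{lem:random}, \ref{lem:inf} and \ref{lem:outer}. In rows (d) and (g), the first step gives a real lacking $\p N$ and the other steps are lim-sup steps. So these rows lack $\p Z$ by Corollary \ref{cor:baire}(3). In rows (c) and (d), and in the entries $\p Z,\p{ZI},\p{ZC}$, a narrow first step is followed by lim-sup steps. So $\p R$ fails by Corollary \ref{cor:baire}(2). The entries $\p{UZ}$ and $\p{KZ}$ are narrow over a real lacking $\p E$, so they lack $\p R$ by Lemma \ref{lem:narrow}(3).

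In the first column, each step is dominated over the preceding one, so $\p U$ fails. The real $\emptyset$ also lacks $\p T$. The second column uses at most three steps, all narrow, so $\p K$ fails by Lemma \ref{lem:narrow}(1). In the third column, a real lacking $\p N$ is followed by at most one narrow step, so $\p I$ fails by Lemma \ref{lem:narrow}(2).

In the last two columns, the real before the final step is given by one of $\emptyset,\p E,\p Z,\p R,\p{RZ}$. It is dominated, and it is reached from a real lacking $\p N$ in at most one narrow step. So the fourth column lacks $\p C$ by Lemmas \ref{lem:narrow}(2) and \ref{lem:cluster}(2), and the fifth lacks $\p H$ by Corollary \ref{cor:baire}(4).
\end{proof}

\noindent
The entries $\p U$ and $\p K$ differ only in the property $\p K$. So the requirement in Theorem \ref{thm:dist} that the hyperdegree bound a $\DI$-Kurtz random real cannot be expressed through the other nine properties. The entries $\p I$ and $\p E$, together with Lemma \ref{lem:minimal}, give the two separations announced in the introduction.

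\begin{corollary}
\begin{enumerate}
\item There is a function of minimal hyperdegree that agrees infinitely often with every $\DI$ function and bounds no $\DI$-generic real.
\item There is a dominated function that is eventually different from every $\DI$ function and bounds no $\DI$-Kurtz random real.
\end{enumerate}
\end{corollary}

\noindent
Finally we return to cones. As in \cite{KNSY}, a hyperdegree is a \emph{base for a cone of $\Gamma$-Kurtz randoms} if every hyperdegree greater than or equal to it contains a $\Gamma$-Kurtz random real.

\begin{theorem}\label{thm:bases}
\begin{enumerate}
\item A hyperdegree is a base for a cone of $\DI$-Kurtz randoms if and only if it has $\p K$ and $\p U$.
\item Some minimal hyperdegree is a base for a cone of $\QI$-Kurtz randoms.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency is Lemma \ref{lem:cone}, and a base clearly has $\p K$. Suppose $z$ is dominated, and let $x$ be $\PP N$-generic over $z$. Then $x\oplus z$ is dominated and has $\p N$. A $\DI$-Kurtz random real in its hyperdegree would be $\QI$-random, contrary to Lemma \ref{lem:random}. So $z$ is not a base.

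(2) Let $x$ be $\PP I$-generic over $\emptyset$. It has minimal hyperdegree, and it has $\p K$. There are only countably many compact $\QI$ subsets of $\omega^\omega$, and each is bounded by some function $h$. Since large sets are infinite, we can choose $x$ so generic that for each of these $h$ there is an $n$ with $x(n)>h(2n)$. Then $x\oplus y$ is $\QI$-escaping for every $y$. By Theorem \ref{thm:dist}, every hyperdegree greater than or equal to that of $x$ contains a $\QI$-Kurtz random real.
\end{proof}

\end{document}
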